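\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Laf}{\mathrm{Laf}}
\newcommand{\LafSec}{\mathrm{LafSec}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\CZ}{\mathcal Z}
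\newcommand{\Fc}{\mathfrak c}
\newcommand{\Fo}{\mathfrak o}
\newcommand{\bc}{\mathbf c}
\newcommand{\bs}{\backslash}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{The Lafforgue transform in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Ng\^o obtained the nonabelian Fourier kernels on $\SL_2$ and $\GL_2$ from a descent formula, which realizes the Lafforgue transform and a section of it as Fourier multipliers in the trace variable. They predicted analogous formulas in higher rank. We prove the descent formula for every quasi-split group over a $p$-adic field, with no restriction on $p$. For $\GL_n$ and $\SL_n$ we show that the Lafforgue transform and its section are two values of one explicit family of Riesz potentials on the space of characteristic polynomials. We also give an inversion formula for symplectic, odd orthogonal and unitary groups.
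\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical context}

The local functional equation of Godement and Jacquet \cite{GJ} says that the class function $\psi(\tr g)$ acts on an irreducible representation of $\GL_n$, up to a twist, by its standard gamma factor. Braverman and Kazhdan \cite{BK} conjectured that a kernel $\mathrm J^\rho$ with the same property is attached to any reductive group $G$ and suitable representation $\rho$ of its dual group. See \cite{Ngo} for a precise form of the conjecture and \cite{HY} for recent progress. Such a kernel is assembled from stable elements of the Bernstein center. It should therefore be a function on the Steinberg--Hitchin base $\Fc$, and one would like to compute with it there.

Luo and Ng\^o \cite{LN} did this for $\SL_2$ and $\GL_2$ in residual characteristic different from two. They write $\mathrm J^\rho$ as the image of an element of the cocenter under the \emph{Lafforgue transform}
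\[
\Laf:\CC^\fin\to\CZ^\fin,
\]
which sends $f$ to the function $(M,\sigma)\mapsto\tr(\Ind\sigma)(f)$ on the Bernstein variety. What makes this explicit is their descent formula \cite[Thm.~1.3.1, Cor.~1.3.2, Thm.~5.1.1]{LN}. It shows that a section $\LafSec$ of $\Laf$, and $\Laf$ itself on the image of this section, are given in the trace variable by
\begin{equation}\label{eq:rankone}
\LafSec(J)=\CF_\psi\big(|\cdot|^{-1}\CF_{\psi^{-1}}J\big),\qquad
\Laf(\phi)=\CF_\psi\big(|\cdot|\,\CF_{\psi^{-1}}\phi\big).
\end{equation}
The proof uses the Weil representation and the explicit calculations of Moy and Tadi\'c \cite{MT} for $\SL_2$. In \cite[\S5.1]{LN} it is predicted that both maps are explicit integral transforms on $\Fc$ for every $G$. Luo's report \cite{Luo} of November 2026 states the rank one formula over all local fields. It describes the general case as conjectural and refers to work in preparation with Ng\^o. We have not seen that work, and we do not know how its formulas compare with ours.

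Our starting point is to read the two Fourier transforms in \eqref{eq:rankone} as the passage from class functions to Kuznetsov orbital integrals and back. That the Fourier transform links these two spaces for $\SL_2$ is explained by Sakellaridis \cite{Sak}. We rely on the stable integrals of Lapid and Mao \cite{LM}. The use of Fourier analysis on an abelian quotient of the maximal unipotent subgroup comes from Sakellaridis and Venkatesh \cite[\S6.3]{SV}. Propositions \ref{pro:section} and \ref{pro:parseval} are close relatives of the scalar Whittaker Paley--Wiener theorem and the local Kuznetsov trace formula of Beuzart-Plessis \cite[\S2]{BP3}, and the former also of \cite{BH}. For $\GL_n$ we use Bernstein's scalar product \cite{Ber}, the orthogonality relations of Duflo and Moore \cite{DM}, and a local version of the method of Jacquet and Zagier \cite{JZ}. Conjugation by the mirabolic subgroup was brought into the Braverman--Kazhdan program by Cheng and Ng\^o \cite{CN}.

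\subsection{Organization of the paper}

Section \ref{sec:section} defines $\LafSec$ for a quasi-split group by means of Whittaker multiplicities. It also introduces the class of invariant distributions against which our formulas are tested. Section \ref{sec:descent} proves the descent formula, without using any classification of representations. Section \ref{sec:GL} treats both transforms for $\GL_n$ and $\SL_n$. Section \ref{sec:classical} uses twisted endoscopy to obtain an inversion formula for classical groups.

\subsection{Explicit formulae}

Throughout, $F$ is a finite extension of $\mathbb Q_p$, with $p$ arbitrary.

\subsubsection{Descent formula}

Let $G$ be a connected quasi-split reductive group over $F$, and let $\bc:G\to\Fc$ be the Chevalley map. Fix a Borel subgroup $B=TN$ with modulus $\delta$, a generic character $\psi$ of $N$, and a representative $w$ of the longest Weyl element. For an irreducible representation $\pi$, let $m(\pi)\in\{0,1\}$ be the dimension of its space of $\psi$-Whittaker functionals, and let $\gamma(z,\pi)$ be the scalar by which $z\in\CZ^\fin$ acts on it. There is a unique $\LafSec(z)\in\CC^\fin$ such that
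\begin{equation}\label{eq:defsec}
\tr\big(\LafSec(z),\pi\big)=m(\pi)\,\gamma(z,\pi)\qquad\text{for all irreducible }\pi .
\end{equation}
We use the same symbol for its stable orbital integral, which is a function on $\Fc$. For stable $z$ on $\SL_2$ or $\GL_2$, this is the function studied in \cite{LN}.

If $J$ is a function on $\Fc$ with $J\circ\bc$ locally integrable, its \emph{Whittaker transform} is
\begin{equation}\label{eq:defW}
\CW_\psi(J)(t)=\delta(t)^{-1/2}\lim_U\int_U J\big(\bc(twn)\big)\psi(n)\ud n,\qquad t\in T .
\end{equation}
Here $U$ runs over larger and larger compact open subgroups of $N$. The limit exists in the sense of distributions on $T$.

\begin{thm}\label{thm:A}
Let $G$ be quasi-split and let $z=(J\circ\bc)\ud g\in\CZ^{\st,\fin}$.
\begin{enumerate}
\item For every $\phi\in C_c^\infty(\Fc')$, where $\Fc'$ is the strongly regular locus,
\[
\int_{\Fc}\LafSec(z)\,\phi\ud c=\int_T\CW_\psi(J)\,\CW_{\psi^{-1}}(\phi)\ud t .
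\]
In other words, $\LafSec(z)={}^t\CW_{\psi^{-1}}\big(\CW_\psi(J)\big)$.
\item Let $\theta=\sum a_\pi\Theta_\pi$ be a stable finite linear combination of irreducible tempered characters, viewed as a function on $\Fc$. Then
\[
\sum a_\pi\,m(\pi)\,\gamma(z,\pi)=\int_T\CW_\psi(J)\,\CW_{\psi^{-1}}(\theta)\ud t .
\]
\end{enumerate}
All these Whittaker transforms are locally square-integrable functions, and the integrals over $T$ converge absolutely.
\end{thm}

When $\theta$ is the stable character of a packet with a single generic member $\pi$, occurring with coefficient one, the left side of (2) is $\gamma(z,\pi)$.

For $G=\SL_2$ take $t=\mathrm{diag}(\xi,\xi^{-1})$, $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $n=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Then $\tr(twn)=x/\xi$, so $\CW_\psi=\CF_\psi$, and $\ud t=\ud\xi/|\xi|$. Thus (1) becomes the first formula in \eqref{eq:rankone}. Inserting the Gelfand--Graev character formula in (2) gives \cite[Thm.~1.3.1]{LN} for unitary characters.

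\subsubsection{Inversion formulae}

Let $G=\GL_n$ with $n\ge2$. Then $\Fc$ is the space of polynomials $c(x)=x^n-c_1x^{n-1}+\dots+(-1)^nc_n$ with $c_n\neq0$. We use the measures
\[
\ud g=|\det g|^{-n}\prod\ud g_{ij},\qquad \ud c=|c_n|^{-n}\prod\ud c_i .
\]
Let $e_1,\dots,e_n$ be the standard row vectors. Let $\kappa(c)$ be the matrix with characteristic polynomial $c$ such that $e_j\kappa(c)=e_{j-1}$ for $j\ge2$. Put
\[
D(y)=\det\big(e_n,\ e_ny,\ \dots,\ e_ny^{n-1}\big),\qquad \Gamma(s)=\frac{1-q^{s-1}}{1-q^{-s}} .
\]
Let $N$ be the upper unitriangular subgroup of $\GL_n$. Let $Y$ be the lower unitriangular subgroup of $\GL_{n-1}$, placed in the upper left corner. Both carry the product of the additive measures on their entries. For a function $\phi$ on $\Fc$, and with $s=s_1+s_2$, define
\begin{equation}\label{eq:defLambda}
\Lambda_{s_1,s_2}\phi(c)=\prod_{i=1}^{n-1}\Gamma(is)\int_Y\int_N
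\frac{\phi\big(\bc(uv\kappa(c)v^{-1})\big)}{\big|D(uv\kappa(c)v^{-1})\big|^{s_1}\prod_{i=1}^{n-1}|u_{i,i+1}|^{is}}\ud u\ud v .
\end{equation}
The letter $i$ always denotes an integer index. We write $\theta_\pi$ for the character of $\pi$ as a function on $\Fc$, and $\mu$ for the Plancherel measure.

\begin{thm}\label{thm:B}
Let $G=\GL_n$.
\begin{enumerate}
\item Let $\phi\in C_c^\infty(\Fc)$. If $\mathrm{Re}\,s_1,\mathrm{Re}\,s_2>0$ and $\mathrm{Re}(s_1+s_2)<\frac1{n-1}$, then \eqref{eq:defLambda} converges absolutely for almost all $c$ and is locally integrable. As a distribution on $\Fc$ it continues holomorphically to $\mathrm{Re}\,s_1,\mathrm{Re}\,s_2>0$. The operator $\Lambda=\Lambda_{1,1}$ satisfies
\[
\Lambda\phi=\int\langle\theta_\pi,\phi\rangle\,\theta_{\pi^\vee}\ud\mu(\pi).
\]
It is symmetric and takes values in $L^1_{\mathrm{loc}}(\Fc)$. It therefore extends by transposition to bounded functions of compact support, in particular to orbital integrals.
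\item For $z=(J\circ\bc)\ud g\in\CZ^\fin$ and $0<s<\frac1{n-1}$, the integral $\Lambda_{0,s}J$ converges absolutely almost everywhere, and
\[
\LafSec(z)=\lim_{s\to0^+}\Lambda_{0,s}J\qquad\text{in }L^1(\Fc).
\]
\item The map $\LafSec$ is a section of $\Laf$. Its image consists of the $f\in\CC^\fin$ whose trace vanishes on all nongeneric irreducible representations. For such $f$,
\[
\Laf(f)=\big(\Lambda(\SO(f))\circ\bc\big)\ud g .
\]
\end{enumerate}
For $G=\SL_n$ and $z=(J\circ\bc)\ud g\in\CZ^{\st,\fin}$, the same operators on the fiber $c_n=1$ give $\LafSec(z)=\lim_{s\to0^+}\Lambda_{0,s}J$ and $J=\Lambda(\LafSec(z))$.
\end{thm}

For $n=2$, the operator $\Lambda_{s_1,s_2}$ is convolution with $\Gamma(s)|\cdot|^{-s}$ in the trace variable, that is, the Fourier multiplier $|\cdot|^{s-1}$. The values $s=0$ and $s=2$ give \eqref{eq:rankone}. For $n=3$, the kernel of $\Lambda_{s,s}$ at two cubics $c,c'$ with the same constant term is
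\begin{equation}\label{eq:GL3}
\Gamma(2s)\Gamma(4s)\int_{F^\times}\int_{F^\times}\left|\frac{r^3x^6}{(r-1)^2\,\big(r\,c(x)-c'(x)\big)^4}\right|^{s}\ud^\times r\ud^\times x .
\end{equation}

For $\Sp_{2k}$, $\SO_{2k+1}$ and quasi-split unitary groups, Theorem \ref{thm:C} recovers $z$ from $\LafSec(z)$ by a larger explicit integral, whenever $z$ is constant on tempered $L$-packets. That theorem, unlike the two above, depends on the endoscopic classification of Arthur and Mok.

\subsubsection{Nonabelian Fourier kernels}

For $\GL_n$, fix the valuation of the determinant and project to finitely many Bernstein components. This cuts $\mathrm J^\rho$ into elements $z\in\CZ^\fin$, and the scalars $\gamma(z,\pi)$ are Laurent coefficients of gamma factors. By Theorem \ref{thm:B}, each piece is $\Lambda$ applied to the class with traces \eqref{eq:defsec}. So the operator $\Laf$ in the kernel formula of \cite{LN} is now explicit for all $n$ and all $p$. We do not address the other ingredient of that formula, the expansion of $\LafSec(\mathrm J^\rho)$ in terms of kernels on tori.

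These results fall short of the full prediction of \cite{LN}. We do not treat archimedean fields, fields of positive characteristic, or groups that are not quasi-split. Outside the families listed above we have a formula for $\LafSec$ but none for its inverse. An inversion formula would imply that no nonzero stable central element annihilates all generic representations, which is a form of Shahidi's generic packet conjecture.

\subsection{Notation and conventions}

Let $\Fo$ be the ring of integers of $F$ and $q$ the order of the residue field. We also write $\psi$ for an additive character of $F$ of conductor $\Fo$. We take $\vol(\Fo)=1$ and $\ud^\times x=\ud x/|x|$. Algebraic groups are identified with their $F$-points. We fix a special maximal compact subgroup $K$ in good position, so that $G=BK$. Haar measures are chosen so that
\[
\ud g=\delta(t)^{-1}\ud n_1\ud t\ud n_2,\qquad g=n_1twn_2 .
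\]

Let $\CH=C_c^\infty(G)$ and $\CC^\fin=\CH/[\CH,\CH]$. Let $\CZ^\fin$ be the part of the Bernstein center $\CZ$ supported on finitely many components, and $\CZ^{\st,\fin}$ the subspace of stable distributions. Functions are identified with measures through $\ud g$. We write $f^\vee(g)=f(g^{-1})$, $[g]$ for the Dirac measure at $g$, and $e_{K_1}$ for the Haar probability measure of a compact group $K_1$. As in \cite{FLN,LN}, stable orbital integrals are normalized by $\SO(f)\ud c=\bc_!(f\ud g)$.

The Plancherel formula reads $f(1)=\int\tr\pi(f)\ud\mu(\pi)$. For a compact open subgroup $K_1$, the tempered $\pi$ with $\pi^{K_1}\ne0$ form a set of finite measure on which $\dim\pi^{K_1}$ is bounded.

Let $\|\cdot\|$ be an algebraic norm on $G$. We write $A\preceq A'$ if $|A(g)|\ll_\eta A'(g)\|g\|^\eta$ for every $\eta>0$. Let $\Xi$ be Harish-Chandra's function, and $\Delta$ the square root of the absolute value of the Weyl discriminant. For $n\in N$ write $wn\in Na(n)K$ with $a(n)\in T$, and put $\omega(n)=\delta(a(n))^{1/2}$. We use the following standard estimates, in which $C$ and $d$ are constants. See \cite[II]{Wal} and \cite{CHH} for the first two, and \cite{Clo}, \cite[\S1.8]{BP1} for the third.
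\begin{itemize}
\item[(E1)] We have $\Xi\preceq\delta^{1/2}$ on $T$, and $\Xi(g)^{-1}\ll\|g\|^C$. Uniformly for tempered $\pi$, the operator $\pi(e_{K_1}*[g]*e_{K_1})$ has norm $\ll_{K_1}\Xi(g)$.
\item[(E2)] The function $\omega$ is bounded, $\|n\|+\|a(n)\|\ll\omega(n)^{-C}$, and $\omega^{1+s}\in L^1(N)$ for $s>0$. For $u\in N$, $\Xi(u)$ is a constant multiple of $\int_N\omega(n)\omega(nu)\ud n$.
\item[(E3)] We have $\Delta(g)|\Theta_\pi(g)|\ll(1+\log\|g\|)^d$, uniformly for $\pi$ unitarily induced from discrete series and lying in finitely many components. A measurable class function $\Phi$ with such a bound is tempered, and $\int_G|\Phi(gy)f(y)|\ud y\preceq\Xi(g)$ for $f\in\CH$.
\end{itemize}
By the Plancherel formula, $z\in\CZ^\fin$ is the function $\int\gamma(z,\pi)\Theta_{\pi^\vee}\ud\mu(\pi)$, as in \cite{MT}. It thus satisfies the bound in (E3).

We also use Landau's theorem: the Laplace transform of a positive measure is singular at a finite endpoint of its real interval of convergence.

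\section{Bernstein center, cocenter and Whittaker models}\label{sec:section}

In this section, we construct $\LafSec$ together with a convenient representative of it in $\CH$.

\subsection{Stable integrals}

For a compact open subgroup $U\subset N$, let $\nu_U$ be the measure $\psi(u)^{-1}\ud u$ on $U$.

\begin{thm}[{\cite[Prop.~2.3]{LM}}]\label{thm:LM}
For every compact open subgroup $K_1\subset G$ there is $U_1$ such that, for all irreducible $\pi$, the operator $\pi(e_{K_1}*\nu_U*e_{K_1})$ is independent of $U\supset U_1$. The bilinear form $\lim_U\langle\pi(\nu_U)v,v^\vee\rangle$ on $\pi\times\pi^\vee$ has rank $m(\pi)$.
\end{thm}

Irreducible representations separate the elements of $\CH$. Hence $f*\nu_U*f'$ is independent of $U$ once $U$ is large in terms of the levels of $f,f'\in\CH$. We denote this element of $\CH$ by $f*\nu*f'$.

If $f$ is bi-$K_1$-invariant, then $f*\nu_U$, $\nu_U*f$ and $f*\nu_U*e_{K_1}$ have the same class in $\CC^\fin$. This class is eventually constant, and we denote it by $\{f*\nu\}$. The Bessel distribution
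\[
B_\pi(f)=\tr\big(\{f*\nu\},\pi\big)
\]
is nonzero exactly when $m(\pi)=1$. Since $\pi(e_{K_1}*\nu*e_{K_1})$ has rank at most one,
\begin{equation}\label{eq:rankle1}
\pi(f*\nu*h*\nu*f')=B_\pi(h)\,\pi(f*\nu*f'),\qquad f,h,f'\in\CH .
\end{equation}

Let $T(C)$ be the set of $t\in T$ such that $|\alpha(t)|\le C$ for all simple roots $\alpha$.

\begin{lem}\label{lem:cone}
Given $K_1$, there are $C$ and a compact open subgroup $K_2$ with the following properties.
\begin{enumerate}
\item A function satisfying $W(ngk)=\psi(n)W(g)$ for $n\in N$ and $k\in K_1$ vanishes on $T\smallsetminus T(C)$.
\item The character $\psi$ is trivial on $K_2\cap N$, and $e_{K_2}*[t]*e_{K_1}=e_{K_2\cap N}*[t]*e_{K_1}$ for $t\in T(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $W(t)\neq0$, then $\psi$ is trivial on $t(K_1\cap N)t^{-1}$, which bounds each $|\alpha(t)|$. For (2), let $\bar B$ be the opposite Borel subgroup. Take $K_2=(K_2\cap N)(K_2\cap\bar B)$ so small that $\psi$ is trivial on $K_2\cap N$ and $t^{-1}(K_2\cap\bar B)t\subset K_1$ for all $t\in T(C)$.
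\end{proof}

\subsection{Definition of the section}

\begin{pro}\label{pro:section}
For every $z\in\CZ^\fin$ there is $h_z\in\CH$ such that $B_\pi(h_z)=m(\pi)\gamma(z,\pi)$ for all irreducible $\pi$. It satisfies
\begin{equation}\label{eq:hz}
f*\nu*h_z*\nu*f'=z*f*\nu*f',\qquad f,f'\in\CH .
\end{equation}
\end{pro}

\begin{proof}
The map $\beta:\CH\to\CZ^\fin$ given by $\beta(h)=\Laf\{h*\nu\}$ is $\CZ$-linear, so its image is an ideal. Its value at a cuspidal datum $(M,\sigma)$ is the sum of $B_\pi(h)$ over the composition factors $\pi$ of $\Ind\sigma$.

By heredity and uniqueness of Whittaker functionals \cite{CS}, the number of generic composition factors of $\Ind\sigma$ is $0$ or $1$, and it is constant on each Bernstein component. On a component where it is $1$, the value of $\beta(h)$ is $B_\pi(h)$ for the generic factor $\pi$. Since $B_\pi\ne0$, the functions $\beta(h)$ have no common zero there. By the Nullstellensatz, the image of $\beta$ contains every regular function supported on such a component. We choose $h_z$ so that $\beta(h_z)=z$ on all these components.

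Identity \eqref{eq:hz} holds in every irreducible representation by \eqref{eq:rankle1}, hence in $\CH$.
\end{proof}

\begin{defin}
For $z\in\CZ^\fin$ put $\LafSec(z)=\{h_z*\nu\}$.
\end{defin}

This class satisfies \eqref{eq:defsec}, which determines it by Kazhdan's density theorem \cite[Thm.~0]{Kaz}. The map $\LafSec$ is $\CZ$-linear, and $\Laf(\LafSec(z))=z$ on every component that contains a generic representation.

\subsection{Moderate distributions}

\begin{defin}
An invariant distribution $\Theta$ on $G$ is \emph{moderate} if it satisfies the following two conditions.
\begin{enumerate}
\item There is an idempotent $\epsilon\in\CZ^\fin$ such that $\langle\Theta,\epsilon*f\rangle=\langle\Theta,f\rangle$ for all $f\in\CH$.
\item For every $h\in\CH$ we have $\langle\Theta,[g]*h\rangle\preceq\Xi(g)$.
\end{enumerate}
\end{defin}

Tempered characters are moderate by (E1).

\begin{lem}\label{lem:moderate}
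If $\phi\in C_c^\infty(\Fc')$, then $\phi\circ\bc$ is moderate.
\end{lem}

\begin{proof}
Condition (2) follows from (E3). For (1), apply the Weyl integration formula and parabolic descent of orbital integrals. They express $\langle\phi\circ\bc,f\rangle$ as a finite sum of terms $\langle\phi_M,f^M\rangle$. Here $M$ is a Levi subgroup and $f^M$ is a constant term of $f$. The function $\phi_M$ is a locally constant class function on $M$, supported on the conjugates of a compact open set $\Omega$ of regular elliptic elements of $M$.

Let $A_M$ be the split center of $M$. The class function $b(y)=\int_{M/A_M}1_\Omega(x^{-1}yx)\ud x$ is finite, positive and locally constant on the conjugates of $\Omega$. With $f_1=\phi_M1_\Omega/b\in C_c^\infty(M)$ we obtain
\[
\phi_M(y)=\int_{M/A_M}f_1(x^{-1}yx)\ud x .
\]
Integration against $f_1$ factors through an idempotent $\epsilon_M\in\CZ_M^\fin$. The same idempotent works for all conjugates of $f_1$, hence for $\phi_M$.

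Choose an idempotent $\epsilon\in\CZ^\fin$ acting as the identity on $\Ind\sigma$ whenever $\epsilon_M$ acts as the identity on $\sigma$. Suppose $\epsilon*f=0$. Since $\tr\sigma(f^M)=\tr(\Ind\sigma)(f)$, all traces of $\epsilon_M*f^M$ vanish. By Kazhdan's theorem it is a sum of commutators, so $\langle\phi_M,f^M\rangle=0$.
\end{proof}

\section{Proof of the descent formula}\label{sec:descent}

In this section, we show that the pairing of a moderate distribution with $\{f*\nu\}$ can be computed on the open Bruhat cell, with no contribution from the smaller cells. Theorem \ref{thm:A} follows on taking $f=h_z$.

\subsection{An estimate on the unipotent radical}

Let $V$ be the quotient of $N$ by its derived group. Choose one simple root $\alpha$ in each Galois orbit, with field of definition $F_\alpha$. Then $V=\prod F_\alpha$, and $T$ acts on $F_\alpha$ through $\alpha$. We write $u_\alpha$ for the coordinates of the image of $u\in N$, and use the normalized absolute value of $F_\alpha$. For a function $\varphi$ on $N$, let $\varphi^\flat$ be its integral along the fibers of $N\to V$.

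For $\xi\in\wh V$ and $a\in T$ put $\xi^a(n)=\xi(ana^{-1})$. The map $a\mapsto\psi^a$ is a submersion $T\to\wh V$.

The following lemma is a variant of the estimates in \cite[\S6.3]{SV}.

\begin{lem}\label{lem:estimate}
\begin{enumerate}
\item There is $\varepsilon>0$ such that $(\omega^{1-\varepsilon})^\flat\in L^2(V)$.
\item Given numbers $0<\sigma_\alpha<1$, there is $\eta>0$ such that
\[
\int_N\Xi(u)\|u\|^\eta\prod_\alpha|u_\alpha|^{-\sigma_\alpha}\ud u<\infty .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Passing to the adjoint group changes $\omega$ and $\Xi$ by bounded factors, so we assume that $G$ is adjoint. Then $a\mapsto\psi^a$ identifies $T$ with the subset $\prod F_\alpha^\times$ of $\wh V\simeq\prod F_\alpha$.

Let $I_s=\Ind_B^G\delta^{s/2}$, and let $f_s$ be its $K$-fixed vector with $f_s(1)=1$, so that $f_s(wn)=\omega(n)^{1+s}$. Let $\ell_s$ be the Jacquet integral on $I_s$, which is entire in $s$ \cite{CS}. For $\mathrm{Re}\,s>0$, a change of variables gives the Fourier transform of $(\omega^{1+s})^\flat$:
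\[
\wh\omega_s(\psi^a):=\int_N\omega(n)^{1+s}\psi^a(n)^{-1}\ud n=\delta(a)^{(s-1)/2}\,\ell_s\big(I_s(a)f_s\big).
\]
The right side is entire in $s$. By Lemma \ref{lem:cone} it vanishes outside a set $T(C)$ independent of $s$. We claim that for every $\eta>0$ there is $r>0$ such that
\begin{equation}\label{eq:omegahat}
|\wh\omega_s(\xi)|\ll\prod_\alpha|\xi_\alpha|^{-\eta},\qquad|s|<r .
\end{equation}

Choose $a_\alpha$ in the maximal split subtorus of $T$ with $|\alpha(a_\alpha)|<1$ and $\alpha'(a_\alpha)=1$ for $\alpha'\neq\alpha$. Every $a\in T(C)$ has the form $b\prod a_\alpha^{k_\alpha}$, with $k_\alpha\ge0$ and $b$ in a fixed compact set. Take $K_1\subset K$ with an Iwahori factorization, so small that it fixes all the vectors $I_s(b)f_s$ and that $\psi$ is trivial on $K_1\cap N$. Put
\[
X_\alpha(s)=\delta(a_\alpha)^{-1/2}I_s(e_{K_1}*[a_\alpha]*e_{K_1}).
\]
These operators act on a fixed finite-dimensional space and are continuous in $s$. On the semigroup generated by the $a_\alpha$, the map $a\mapsto e_{K_1}*[a]*e_{K_1}=e_{K_1\cap N}*[a]*e_{K_1}$ is multiplicative. Therefore
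\[
\delta(a)^{-1/2}\ell_s\big(I_s(a)f_s\big)=\delta(b)^{-1/2}\,\ell_s\Big(\prod_\alpha X_\alpha(s)^{k_\alpha}\,I_s(b)f_s\Big).
\]
Since $I_0$ is tempered, (E1) shows that $X_\alpha(0)$ has spectral radius at most $1$. Given $\eta'>0$, we thus have $\|X_\alpha(s)^k\|<q^{\eta'k}$ for some $k$ at $s=0$, hence for the same $k$ and all small $s$. It follows that $\|X_\alpha(s)^j\|\ll q^{\eta'j}$ for all $j\ge0$ and small $s$. This proves \eqref{eq:omegahat}.

Let $\lambda$ be either the Dirac measure at $0\in V$ or the measure $\prod|y_\alpha|^{-\sigma_\alpha}\ud y$. Its Fourier transform $\wh\lambda$ is a constant multiple of $1$ or of $\prod|\xi_\alpha|^{\sigma_\alpha-1}$, respectively. For $\mathrm{Re}\,s>0$, the function $(\omega^{1+s})^\flat$ is integrable and invariant under an open subgroup. Hence
\[
Q(s):=\int_V\int_V(\omega^{1+s})^\flat(x)\,(\omega^{1+s})^\flat(x+y)\ud x\ud\lambda(y)
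=\int_{\wh V}\wh\omega_s(\xi)\,\wh\omega_s(\xi^{-1})\,\wh\lambda(\xi)\ud\xi .
\]
The last integral is over a fixed compact set. By \eqref{eq:omegahat} with $\eta$ small, it is holomorphic near $s=0$. On the other hand, $Q(s)$ is the integral of $(\omega(n)\omega(nu))^{1+s}$ against a positive measure on $N\times N$. By Landau's theorem, this integral converges at $s=-\varepsilon$ for some $\varepsilon>0$.

The first choice of $\lambda$ gives (1). The second gives (2), because (E2) implies $\Xi(u)\|u\|^\eta\ll\int_N(\omega(n)\omega(nu))^{1-\varepsilon}\ud n$ for small $\eta$.
\end{proof}

\subsection{The Whittaker transform}

For $f\in\CH$ put
\[
I_f(t)=\delta(t)^{-1/2}\int_{N\times N}f(n_1twn_2)\,\psi(n_1n_2)\ud n_1\ud n_2 .
\]
The integrand has compact support, locally uniformly in $t$, because $N\Omega wN$ is closed in $G$ for compact $\Omega\subset T$.

Let $\Theta$ be an invariant distribution. The distribution $f\mapsto\langle\Theta,\{f*\nu\}\rangle$ is the limit of $\int_U\Theta(gu)\psi(u)^{-1}\ud u$. It transforms by $\psi$ under left and right translation by $N$. Hence there is a unique distribution $\CW_{\psi^{-1}}\Theta$ on $T$ such that
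\begin{equation}\label{eq:opencell}
\langle\Theta,\{f*\nu\}\rangle=\int_T\CW_{\psi^{-1}}\Theta(t)\,I_f(t)\ud t
\end{equation}
for all $f$ supported in $NTwN$. Exchanging $\psi$ and $\psi^{-1}$ defines $\CW_\psi\Theta$. When $\Theta=J\circ\bc$, the identity $\Theta(n_1twn_2)=\Theta(twn_2n_1)$ shows that this agrees with \eqref{eq:defW}.

\begin{pro}\label{pro:parseval}
Let $\Theta$ be moderate. Then $\CW_{\psi^{-1}}\Theta$ is a function, and it lies in $L^2(T,\|t\|^{-\eta}\ud t)$ for every $\eta>0$. Formula \eqref{eq:opencell} holds for every $f\in\CH$, with absolute convergence.
\end{pro}

\begin{proof}
\emph{Step 1: a Whittaker function.} Let $\epsilon$ be the idempotent attached to $\Theta$, and put
\[
W(g)=\langle\Theta,\{[g]*h_\epsilon*\nu\}\rangle .
\]
Choose $K_1$ normal in $K$ such that $h_\epsilon$ is bi-$K_1$-invariant. Then $W(ngk)=\psi(n)W(g)$ for $n\in N$ and $k\in K_1$. By \eqref{eq:hz}, for $f\in\CH$ and all large $U$,
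\begin{equation}\label{eq:step1}
\langle\Theta,\{f*\nu\}\rangle=\langle\Theta,\{f*\nu_U*h_\epsilon*\nu\}\rangle=\int_U\psi(u)^{-1}\int_{N\bs G}W(gu)W_f(g)\ud g\ud u,
\end{equation}
where $W_f(g)=\int_Nf(ng)\psi(n)\ud n$.

Let $k\in K$. By Lemma \ref{lem:cone}, $W(tk)=0$ unless $t\in T(C)$. For $t\in T(C)$, the same lemma gives
\[
W(tk)=\big\langle\Theta,(e_{K_1}*\nu*e_{K_2})*[tk]*h_\epsilon\big\rangle .
\]
The first factor is a fixed element of $\CH$. So the moderation of $\Theta$ and (E1) give $W(tk)\preceq\delta(t)^{1/2}$.

\emph{Step 2: bounds on the open cell.} Take $\varepsilon$ from Lemma \ref{lem:estimate}(1). By Step 1 and (E2), for every $\eta>0$,
\[
\delta(t)^{-1/2}|W(twn)|\ll_\eta\|t\|^\eta\,\omega(n)^{1-\varepsilon}.
\]
If $W_f(twn)\ne0$, then $ta(n)$ lies in a fixed compact set, so $\|t\|$ is bounded by a power of $\omega(n)^{-1}$. Hence, for some $\eta_0>0$,
\[
\delta(t)^{-1/2}|W_f(twn)|\ll\|t\|^{-\eta_0}\,\omega(n)^{1-\varepsilon}.
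\]
Let $W^\flat(t,\cdot)$ and $W_f^\flat(t,\cdot)$ be the fiber integrals of $n\mapsto\delta(t)^{-1/2}W(twn)$ and $n\mapsto\delta(t)^{-1/2}W_f(twn)$. Their norms in $L^2(V)$ are $O_\eta(\|t\|^\eta)$ and $O(\|t\|^{-\eta_0})$. Let
\[
\wh W(t,\xi)=\int_VW^\flat(t,x)\xi(x)^{-1}\ud x,\qquad\wh W_f(t,\xi)=\int_VW_f^\flat(t,x)\xi(x)\ud x,
\]
the first in the $L^2$ sense. The second function is continuous, and $\wh W_f(t,\psi)=I_f(t)$.

\emph{Step 3: equivariance.} Let $T_1\subset T$ be a compact open subgroup fixing $W$ and $W_f$ on the right. For $a\in T_1$ put $\wt a=wa^{-1}w^{-1}$. From $W(twa^{-1}na)=W(t\wt awn)$ we get $\wh W(t,\xi^a)=\wh W(t\wt a,\xi)$ almost everywhere, and likewise for $\wh W_f$. Since $a\mapsto\psi^a$ is a submersion, $(t,a)\mapsto\wh W(t\wt a^{-1},\psi^a)$ is well defined almost everywhere on $T\times T_1$. It is invariant under translation in $a$. So there is a function $j$ on $T$ such that
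\begin{equation}\label{eq:step3}
\wh W(t,\psi^a)=j(t\wt a),\qquad\wh W_f(t,\psi^a)=I_f(t\wt a)
\end{equation}
for almost all $(t,a)$. Shrinking $T_1$ does not change $j$, so $j$ is independent of $f$. Every negative power of $\|t\|$ is integrable on $T$. Step 2 therefore gives
\[
\int_T|j(t)|^2\|t\|^{-\eta}\ud t<\infty\quad(\eta>0),\qquad\int_T|I_f(t)|^2\|t\|^{\eta_0}\ud t<\infty .
\]

\emph{Step 4: Parseval's formula.} Let $V_1\subset V$ be a large compact open subgroup. In \eqref{eq:step1}, let $U$ increase to the preimage of $V_1$ in $N$. By Step 2 and the Cauchy--Schwarz inequality, dominated convergence applies. We obtain
\begin{align*}
\langle\Theta,\{f*\nu\}\rangle&=\int_T\int_{V_1}\int_VW^\flat(t,x+y)\,W_f^\flat(t,x)\,\psi(y)^{-1}\ud x\ud y\ud t\\
&=\frac1{\vol(V_1^\perp)}\int_{\psi V_1^\perp}\int_T\wh W(t,\xi)\,\wh W_f(t,\xi)\ud t\ud\xi .
\end{align*}
For $V_1$ large, the coset $\psi V_1^\perp$ lies in the open set $\{\psi^a:a\in T_1\}$. By \eqref{eq:step3}, the inner integral equals $\int_Tj\,I_f\ud t$ for almost every $\xi$. Taking $f$ supported in the open cell shows that $j=\CW_{\psi^{-1}}\Theta$.
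\end{proof}

\subsection{Descent formula}

The following statement needs no stability hypothesis.

\begin{thm}\label{thm:descent}
For $z\in\CZ^\fin$ we have $\CW_\psi z=I_{h_z}$. For every moderate $\Theta$,
\[
\langle\Theta,\LafSec(z)\rangle=\int_T\CW_\psi z(t)\;\CW_{\psi^{-1}}\Theta(t)\ud t,
\]
and the integral converges absolutely.
\end{thm}

\begin{proof}
We have $\int_Uz(gu)\psi(u)\ud u=(z*\nu_U)(g)$. Let $f\in\CH$ be bi-$K_1$-invariant and let $U$ be large. By \eqref{eq:hz},
\[
\langle z*\nu_U,f\rangle=(z*e_{K_1}*\nu*f^\vee)(1)=(e_{K_1}*\nu*h_z*\nu*f^\vee)(1)=\langle\nu_U*h_z*\nu_U,f\rangle .
\]
On a compact subset of the open cell, and for large $U$, the function $\nu_U*h_z*\nu_U$ equals $g\mapsto\int_{N\times N}h_z(n_1gn_2)\psi(n_1n_2)\ud n_1\ud n_2$. This proves the first assertion. The second is Proposition \ref{pro:parseval} with $f=h_z$.
\end{proof}

Taking $\Theta=\phi\circ\bc$, which is moderate by Lemma \ref{lem:moderate}, gives Theorem \ref{thm:A}(1). Taking $\Theta=\theta\circ\bc$ and using \eqref{eq:defsec} gives Theorem \ref{thm:A}(2).

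\section{Inversion formula for \texorpdfstring{$\GL_n$}{GL(n)}}\label{sec:GL}

In this section, we prove Theorem \ref{thm:B}. The trace of a tempered representation can be computed in its Kirillov model. Inserting a power of the determinant deforms the trace, and $\Lambda_{s_1,s_2}$ turns out to be the Plancherel pairing of two deformed traces.

We take $K=\GL_n(\Fo)$ and $\psi(u)=\psi(\sum u_{i,i+1})$, and we abbreviate $u_i=u_{i,i+1}$.

\subsection{The Kirillov model}

Let $P=\{p:e_np=e_n\}$, $K_P=P\cap K$ and $A=P\cap T$. The right-invariant measure on $N\bs P$ is normalized by
\[
\ud p=\delta(a)^{-1}|\det a|\ud a\ud v,\qquad p=av,\quad a\in A,\ v\in Y,\quad\ud a=\prod\ud^\times a_j .
\]
Then $\ud_rp=\ud u\ud p$ is a right Haar measure on $P$, and $\ud_r(xp)=|\det x|\ud_rp$. In the coordinates $\xi_i=a_i/a_{i+1}$ on $A$ we have $\det a=\prod\xi_i^i$. For functions transforming by $\psi$ on the left, put
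\[
(W,W')_s=\int_{N\bs P}W(p)\overline{W'(p)}\,|\det p|^{s-1}\ud p .
\]

An irreducible tempered $\pi$ is generic, and $(\cdot,\cdot)_1$ is an invariant scalar product on its Whittaker model \cite{Ber}. The restrictions to $P$ of its Whittaker functions contain the space $\CK$ of smooth functions with compact support modulo $N$. They are exactly $\CK$ when $\pi$ is supercuspidal \cite{BZ}. In particular, the matrix coefficients of $\CK$ have compact support on $P$. We have
\begin{equation}\label{eq:LMGL}
\lim_U\,(\pi(\nu_U)W,W')_1=W(1)\overline{W'(1)};
\end{equation}
see \cite[\S4]{LM}. To check the constant, it is enough by uniqueness of Whittaker functionals to take $W,W'$ in $\CK$. Fourier inversion in the last column of $u$ then restricts the scalar product to the mirabolic subgroup of $\GL_{n-1}$, with measure $|\det p|^{-1}\ud p$. One absorbs $|\det p|^{-1}$ into $W'$ and concludes by induction on $n$.

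Let $K_1$ be normal in $K$, and let $W\in\pi^{K_1}$ be a unit vector. For $a\in A$ and $k\in K$ we have, uniformly in tempered $\pi$,
\begin{equation}\label{eq:unif}
W(ak)=0\ \text{ unless }a\in T(C),\qquad W(ak)\preceq\delta(a)^{1/2}.
\end{equation}
Indeed, by Lemma \ref{lem:cone}, $W(ak)$ is the value at $1$ of $\pi(e_{K_2})\pi(ak)W$ when $a\in T(C)$. By \eqref{eq:LMGL} and Theorem \ref{thm:LM}, evaluation at $1$ is bounded on $\pi^{K_2}$ independently of $\pi$. Now apply (E1).

For $f\in\CH$ put $f^p(g)=f(p^{-1}gp)$. If $f$ is right $K_1$-invariant and $W$ runs over an orthonormal basis of $\pi^{K_1}$, then \eqref{eq:LMGL} gives $B_\pi(f^p)=\sum_W(\pi(f)W)(p)\overline{W(p)}$. Define
\begin{equation}\label{eq:defZ}
Z_\pi(f,s)=\int_{N\bs P}B_\pi(f^p)\,|\det p|^{s-1}\ud p=\sum_W(\pi(f)W,W)_s .
\end{equation}
By \eqref{eq:unif} this converges absolutely for $\mathrm{Re}\,s>0$, uniformly in $\pi$ and locally uniformly in $s$. Moreover $Z_\pi(f,1)=\tr\pi(f)$.

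The next lemma is the familiar argument with Howe vectors.

\begin{lem}\label{lem:howe}
If $U$ is large in terms of the level of $h\in\CH$, then $Z_\pi(\nu_U*h,s)=B_\pi(h)$ for all tempered $\pi$ and all $\mathrm{Re}\,s>0$.
\end{lem}

\begin{proof}
It suffices to show that the left side is independent of $s$. This follows from the following assertion. Given $K_1$, there is $U_0$ such that for every right $(K_1\cap P)$-invariant function $W$ on $P$ transforming by $\psi$ on the left, the function
\[
p\mapsto\int_{U_0}W(pu)\psi(u)^{-1}\ud u
\]
is supported in $\{|\det p|=1\}$. The same is then true for every $U\supset U_0$.

We argue by induction on $n$, the case $n=1$ being trivial. Let $P'\subset\GL_{n-1}$ be the mirabolic subgroup, and let $U'$ be the subgroup given by the induction hypothesis. Put $W_1(p)=\int_{U'}W(pu)\psi(u)^{-1}\ud u$. This function is right invariant under a compact open subgroup $K_3\subset P$ depending only on $K_1$. Its restriction to $P'$ is supported in $\{|\det|=1\}$.

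Take $U_0=X\rtimes U'$, where $X\subset F^{n-1}$ is a $U'$-stable lattice in the last column. For $g\in\GL_{n-1}$,
\[
\int_XW_1(gx)\psi(x)^{-1}\ud x=W_1(g)\int_X\psi\big((e_{n-1}g-e_{n-1})x\big)\ud x .
\]
For $X$ large, the last integral vanishes unless $g\in P'(K_3\cap\GL_{n-1})$. For such $g$, the condition $W_1(g)\ne0$ forces $|\det g|=1$.
\end{proof}

\subsection{Orthogonality on the mirabolic subgroup}

\begin{pro}\label{pro:mira}
For $f,h\in\CH$ and $0<\mathrm{Re}\,s<1$,
\[
\int_P(f^p*h)(1)\,|\det p|^{s-1}\ud_rp=\int Z_\pi(f,s)\,Z_\pi(h,1-s)\ud\mu(\pi),
\]
and both sides converge absolutely.
\end{pro}

\begin{proof}
We first prove the Duflo--Moore relation
\begin{equation}\label{eq:DM}
\int_P(\pi(p)W_1,W_2)_1\,(W_4,\pi(p)W_3)_1\,|\det p|^{s-1}\ud_rp=(W_1,W_3)_s\,(W_4,W_2)_{1-s}.
\end{equation}
Suppose that the $W_j$ lie in $\CK$, so that all integrands have compact support. Write the first factor as $\int_{N\bs P}W_1(xp)\overline{W_2(x)}\ud x$ and replace $p$ by $x^{-1}p$. The left side becomes
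\[
\int_{N\bs P}\overline{W_2(x)}\,|\det x|^{-s}\int_PW_1(p)\,(\pi(x)W_4,\pi(p)W_3)_1\,|\det p|^{s-1}\ud_rp\ud x .
\]
Integrating first over $N$ and using \eqref{eq:LMGL}, we find that the inner integral is $W_4(x)(W_1,W_3)_s$. This proves \eqref{eq:DM} on $\CK$.

In general, truncate the $W_j$ to $\{|\det p|\ge q^{-k}\}$. By \eqref{eq:unif}, the truncations lie in $\CK$ and converge for each scalar product $(\cdot,\cdot)_\sigma$ with $\sigma>0$. Their matrix coefficients therefore converge pointwise. By \eqref{eq:DM} at $\sigma=\mathrm{Re}\,s$, they also converge in $L^2(P,|\det p|^{\sigma-1}\ud_rp)$. Hence \eqref{eq:DM} holds for all $W_j\in\pi$.

The Plancherel formula gives
\[
(f^p*h)(1)=\int\sum_{W,W'}(\pi(p)\pi(f)W,W')_1\,(\pi(h)W',\pi(p)W)_1\ud\mu(\pi),
\]
with $W,W'$ in an orthonormal basis of $\pi^{K_1}$ for small $K_1$. We integrate over $P$ and apply \eqref{eq:DM}. The exchange of integrals is justified by the Cauchy--Schwarz inequality, \eqref{eq:DM} and \eqref{eq:unif}.
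\end{proof}

The map $(c,p)\mapsto p^{-1}\kappa(c)p$ is an isomorphism from $\Fc\times P$ onto $\{D\ne0\}\subset G$, and $|D(p^{-1}\kappa(c)p)|=|\det p|$. In these coordinates $\ud g=\ud c\ud_rp$. To see this, allow $c_n=0$. The map is then an isomorphism of schemes over $\mathbb Z$ onto an open set of matrices. The additive volume form on matrices and the product of $\bigwedge\ud c_i$ with the right-invariant form on $P$ are both $P$-invariant generators. Their ratio is a unit of $\mathbb Z[c_1,\dots,c_n]$, hence $\pm1$.

For $\phi\in C_c^\infty(\Fc)$ define $f_\phi\in\CH$ and a function $\phi_s$ on $G$ by
\[
f_\phi(p^{-1}\kappa(c)p)=\phi(c)\,\frac{1_{K_P}(p)}{\vol(K_P)},\qquad\phi_s(y)=\phi(\bc(y))\,|D(y)|^{-s}.
\]
Then $\SO(f_\phi)=\phi$, and $f_\phi$ is invariant under conjugation by $K_P$. On $\{D\ne0\}$ we have $\int_Pf_\phi^p\,|\det p|^{s-1}\ud_rp=\phi_s$. Applying Proposition \ref{pro:mira} to nonnegative functions shows that $\phi_s$ is locally integrable for $0<\mathrm{Re}\,s<1$. In that strip it then gives, for $h\in\CH$,
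\begin{align}
\langle\phi_s,h^\vee\rangle&=\int Z_\pi(f_\phi,s)\,Z_\pi(h,1-s)\ud\mu(\pi),\label{eq:M1}\\
\langle\phi_s,h\rangle&=\int Z_\pi(f_\phi^\vee,s)\,Z_\pi(h,1-s)\ud\mu(\pi).\label{eq:M2}
\end{align}

\subsection{Riesz potentials}\label{subsec:riesz}

Let $\Phi$ be a locally integrable function on $G$ such that $\Phi(p^{-1}yp)=|\det p|^{-s_1}\Phi(y)$ for $p\in P$. Let $s=s_1+s_2$ with $\mathrm{Re}\,s_1\ge0$ and $\mathrm{Re}\,s_2>0$. Put
\[
R_c(p)=\int_N\Phi(up\kappa(c)p^{-1})\prod_i|u_i|^{-is}\ud u,\qquad
\mathcal R_s\Phi(c)=\prod_i\Gamma(is)\int_YR_c(v)\ud v .
\]
Thus $\Lambda_{s_1,s_2}\phi=\mathcal R_s\phi_{s_1}$. Conjugating $u$ shows that $R_c$ is left $N$-invariant and that $R_c(ap)=\delta(a)|\det a|^{-s_2}R_c(p)$. So $R_c\,|\det|^{s_2-1}$ is a density on the flag variety $AN\bs P$. Consequently
\[
\int_YR_c(v)\ud v=b_0\int_{K_P}R_c(k)\ud k,
\]
where $\ud k$ has mass one and $b_0$ is the constant for which $\ud p=b_0\,\delta(a)^{-1}|\det a|\ud a\ud k$ on $N\bs P$. For $\phi'\in C_c^\infty(\Fc)$ this gives
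\begin{equation}\label{eq:Rpair}
\langle\mathcal R_s\Phi,\phi'\rangle=b_0\prod_i\Gamma(is)\int_NM(u)\prod_i|u_i|^{-is}\ud u,\qquad M(u)=\int_G\Phi(uy)f_{\phi'}(y)\ud y .
\end{equation}
The same computation with absolute values shows that either side converges absolutely, as a multiple integral, if the other does.

\begin{lem}\label{lem:riesz}
Suppose that \eqref{eq:Rpair} converges absolutely. Suppose also that there is a bounded measurable function $b(\pi)$ such that
\[
\langle\Phi,(\nu_U*h)^\vee\rangle=\int b(\pi)B_\pi(h)\ud\mu(\pi)
\]
whenever $U$ is large in terms of the level of $h\in\CH$. Then
\[
\langle\mathcal R_s\Phi,\phi'\rangle=\int b(\pi)\,Z_\pi(f_{\phi'}^\vee,s_2)\ud\mu(\pi).
\]
\end{lem}

\begin{proof}
Since $\Phi(yu)=\Phi(uy)$ for $u\in N$, we have
\[
\langle\Phi,(\nu_U*h)^\vee\rangle=\int_U\psi(u)\int_G\Phi(uy)h^\vee(y)\ud y\ud u .
\]
For $h=(f_{\phi'}^\vee)^a$ the inner integral is $|\det a|^{s_1}M(a^{-1}ua)$. Hence, with $\xi_i=a_i/a_{i+1}$,
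\[
\int b(\pi)B_\pi\big((f_{\phi'}^\vee)^a\big)\ud\mu(\pi)=\delta(a)|\det a|^{s_1}\wh M(\xi),\qquad
\wh M(\xi)=\lim_U\int_UM(u)\,\psi\Big(\sum_i\xi_iu_i\Big)\ud u .
\]
The limit is stationary, uniformly on compact subsets of $(F^\times)^{n-1}$. By \eqref{eq:defZ},
\[
\int b(\pi)Z_\pi(f_{\phi'}^\vee,s_2)\ud\mu(\pi)=b_0\int_{(F^\times)^{n-1}}\wh M(\xi)\prod_i|\xi_i|^{is}\ud^\times\xi,
\]
and the right side converges absolutely.

Truncate it to $q^{-j}\le|\xi_i|\le q^j$. For all large $U$, the truncated expression equals
\[
b_0\int_UM(u)\prod_ik_{i,j}(u_i)\ud u,\qquad k_{i,j}(x)=\int_{q^{-j}\le|\xi|\le q^j}\psi(\xi x)|\xi|^{is}\ud^\times\xi .
\]
The shells with $|\xi x|>q$ contribute zero. So $|k_{i,j}(x)|\ll|x|^{-i\,\mathrm{Re}\,s}$ uniformly in $j$, and $k_{i,j}(x)\to\Gamma(is)|x|^{-is}$ for $x\ne0$. Let $U$ increase to $N$ and then let $j\to\infty$. Dominated convergence gives the right side of \eqref{eq:Rpair}.
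\end{proof}

\subsection{The two transforms}

We now prove Theorem \ref{thm:B} for $\GL_n$.

\begin{proof}[Proof of Part (1)]
By \eqref{eq:M1} and Lemma \ref{lem:howe}, the function $\Phi=\phi_{s_1}$ satisfies the second hypothesis of Lemma \ref{lem:riesz} with $b(\pi)=Z_\pi(f_\phi,s_1)$. So for $0<\mathrm{Re}\,s_1<1$ and $\mathrm{Re}\,s_2>0$ we have
\begin{equation}\label{eq:main}
\langle\Lambda_{s_1,s_2}\phi,\phi'\rangle=\int Z_\pi(f_\phi,s_1)\,Z_\pi(f_{\phi'}^\vee,s_2)\ud\mu(\pi)
\end{equation}
whenever the left side converges absolutely. The right side is holomorphic for $\mathrm{Re}\,s_1,\mathrm{Re}\,s_2>0$.

To prove convergence we may take $\phi,\phi'\ge0$. Fix $0<\sigma<\frac1{n-1}$, and write $M_{s_1}$ for the function $M$ attached to $\phi_{s_1}$. We must show that
\[
S(s_1)=\int_NM_{s_1}(u)\prod_i|u_i|^{-i\sigma}\ud u
\]
is finite for $0<s_1<\sigma$.

By (E3) we have $M_0\preceq\Xi$. Next apply \eqref{eq:M1} with $s=\frac12$ and $h=[u^{-1}]*f_{\phi'}^\vee$. Since $\pi(u)$ preserves $(\cdot,\cdot)_{1/2}$, formula \eqref{eq:defZ} shows that $M_{1/2}$ is bounded on $N$. H\"older's inequality now gives
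\[
M_{s_1}\le M_0^{1-2s_1}M_{1/2}^{2s_1}\preceq\Xi^{1-2s_1},\qquad0<s_1<\tfrac12 .
\]
By (E1) and Lemma \ref{lem:estimate}(2), $S(s_1)$ converges when $\mathrm{Re}\,s_1$ is small and positive. There, \eqref{eq:Rpair} and \eqref{eq:main} with $s_2=\sigma-s_1$ identify it with a function holomorphic on $0<\mathrm{Re}\,s_1<\sigma$, because $\Gamma(i\sigma)\neq0$. Since $S$ is the Laplace transform of a positive measure, Landau's theorem gives convergence on the whole strip.

At $s_1=s_2=1$, the right side of \eqref{eq:main} is $\int\langle\theta_\pi,\phi\rangle\langle\theta_{\pi^\vee},\phi'\rangle\ud\mu(\pi)$. This is symmetric, because $\mu$ is invariant under $\pi\mapsto\pi^\vee$. By (E3), $\Lambda\phi$ is locally bounded by a multiple of $\Delta^{-1}$. The latter function is locally integrable on $G$, hence on the open subset $\Fc\times P$, hence on $\Fc$.
\end{proof}

\begin{proof}[Proof of Part (2)]
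Take $\Phi=J\circ\bc$ and $s_1=0$. The integral \eqref{eq:Rpair} converges absolutely by (E3) and Lemma \ref{lem:estimate}(2). By the Plancherel formula, Lemma \ref{lem:riesz} applies with $b(\pi)=\gamma(z,\pi)$.

Let $h=\nu_U*h_z$ with $U$ large. This function represents $\LafSec(z)$, and $Z_\pi(h,1-s)=\gamma(z,\pi)$ by Lemma \ref{lem:howe}. Using \eqref{eq:M2} we find
\[
\langle\Lambda_{0,s}J,\phi'\rangle=\int\gamma(z,\pi)\,Z_\pi(f_{\phi'}^\vee,s)\ud\mu(\pi)=\int_G\phi'(\bc(y))\,|D(y)|^{-s}h(y)\ud y .
\]
Thus $\Lambda_{0,s}J=\SO(|D|^{-s}h)$. As $s\to0^+$, the function $|D|^{-s}h$ tends to $h$ in $L^1(G)$ by dominated convergence. So $\Lambda_{0,s}J$ tends to $\SO(h)$ in $L^1(\Fc)$.
\end{proof}

\begin{proof}[Proof of Part (3)]
Every component of $\GL_n$ contains generic representations, so $\Laf\circ\LafSec$ is the identity. Suppose that $f$ has zero trace on all nongeneric irreducible representations, and put $z=\Laf(f)$. Then $\gamma(z,\pi)=\tr\pi(f)$ for generic $\pi$, so $f$ represents $\LafSec(z)$ by \eqref{eq:defsec}. This describes the image. For $\phi'\in C_c^\infty(\Fc)$, Part (1) gives
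\[
\langle\SO(f),\Lambda\phi'\rangle=\int\tr\pi(f)\,\langle\theta_{\pi^\vee},\phi'\rangle\ud\mu(\pi)=\int\gamma(z,\pi)\tr\pi(f_{\phi'}^\vee)\ud\mu(\pi)=\langle z,f_{\phi'}\rangle .
\]
If $z=(J\circ\bc)\ud g$, the last pairing is $\langle J,\phi'\rangle$.
\end{proof}

\subsection{The case of \texorpdfstring{$\SL_n$}{SL(n)} and an example}

On $\SL_n$ we use $\ud c=\ud c_1\cdots\ud c_{n-1}$ and $\ud g=\ud c\ud_rp$. Choose an open subgroup $Z_0\subset\Fo^\times$ on which $x\mapsto x^n$ is injective. Then $Z_0\times\SL_n$ is an open normal subgroup of $\GL_n$.

A stable $z\in\CZ^\fin(\SL_n)$ is invariant under conjugation by $\GL_n$. So $\wt z=e_{Z_0}\otimes z$ lies in $\CZ^\fin(\GL_n)$. If $f$ represents $\LafSec(z)$, then $e_{Z_0}\otimes f$ represents $\LafSec(\wt z)$. This follows from \eqref{eq:defsec}, since restriction to $\SL_n$ does not change the space of Whittaker functionals.

The operators $\Lambda_{s_1,s_2}$ act on each fiber of the determinant separately. They commute with scaling by $Z_0$, because $\kappa(\bc(x\kappa(c)))$ is conjugate to $x\kappa(c)$ under $A\cap K$ for $x\in Z_0$. Parts (2) and (3) for $\wt z$ therefore give the last assertion of Theorem \ref{thm:B}.

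Finally, let $n=3$. The integral over $Y$ is that of a density on $\mathbb P^1(F)$, by subsection \ref{subsec:riesz}. In the other standard chart, $v\kappa(c)v^{-1}$ is replaced by
\[
y=\begin{pmatrix}c_1-x&1&0\\-(x^2-c_1x+c_2)&x&c_3\\1&0&0\end{pmatrix},\qquad x\in F .
\]
Put $r=1+u_1x$ and $c'=\bc(uy)$. Multiplying out gives
\[
|D(uy)|=|r|,\qquad u_2=\frac{r\,c(x)-c'(x)}{rx},\qquad\ud u=\frac{\ud r\ud c_1'\ud c_2'}{|rx|}.
\]
Substitution in \eqref{eq:defLambda} yields the kernel \eqref{eq:GL3}, with respect to $\ud c_1'\ud c_2'$.

\section{Inversion formula for classical groups}\label{sec:classical}

In this section, we invert $\LafSec$ on classical groups by computing twisted traces in the Kirillov model of a general linear group.

\subsection{Twisted transfer}

Let $G$ be the split group $\SO_{2k+1}$ or $\Sp_{2k}$, or the quasi-split unitary group $\mathrm U_n$ of a quadratic extension $E/F$. In the first two cases put $E=F$, and $n=2k$ or $n=2k+1$ respectively. Let $L=\GL_n(E)$.

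From now on $N$, $P$, $\psi$, $\nu_U$ and $B_\pi$ refer to $L$. We use the additive character $\psi\circ\tr_{E/F}$ and its self-dual measure, so that \eqref{eq:LMGL} remains valid. Let $\iota(g)=w\,{}^t\bar g^{-1}w^{-1}$, where $w$ is antidiagonal with alternating signs. This involution preserves $N$ and $\psi$. The norm map sends $g\in L$ to the point of $\Fc$ having the same eigenvalues as $g\iota(g)$, apart from an eigenvalue $1$. We use the following known results.

\begin{itemize}
\item[(T1)] Twisted endoscopic transfer along the norm map is a surjection from $\CH(L)$ onto the space of stable orbital integrals of $G$ \cite[Cor.~2.1.2]{Art}, \cite[\S3.1]{Mok}. If $\wt f$ transfers to $\SO(f)$, we call $\wt f$ a \emph{lift} of $f$.
\item[(T2)] To each tempered $L$-packet $\Pi$ of $G$ is attached an $\iota$-stable irreducible tempered representation $\pi$ of $L$ such that
\[
\Theta_\Pi(f):=\sum_{\tau\in\Pi}\tr\tau(f)=\tr\big(\pi(\wt f)\,\iota_\pi\big),
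\]
where $\iota_\pi W=W\circ\iota$ on the Whittaker model \cite[Thm.~2.2.1]{Art}, \cite[Thm.~3.2.1]{Mok}. Each $\Pi$ has exactly one generic member for a given Whittaker datum \cite[Prop.~8.3.2]{Art}, \cite[Cor.~9.2.4]{Mok}, \cite{Ato}.
\item[(T3)] The Plancherel density is constant on packets; see \cite[\S9]{Sha}, \cite[\S2.3]{Art} and \cite{BP2}. Thus $f(1)=\int\Theta_\Pi(f)\ud\mu^\st(\Pi)$ for a positive measure $\mu^\st$. It gives finite mass to the packets for which $\pi$ has a nonzero vector fixed by a given compact open subgroup.
\end{itemize}

Define a distribution on $L$ by $\CO(\wt f)=f(1)$. It is well defined by (T2) and (T3), and the proof below uses only this definition. It is also an explicit integral. The set $X=\{x\in L:x\iota(x)=1\}$ is a space of nondegenerate alternating, symmetric or (skew-)Hermitian forms. Then $\CO(\wt f)$ is a constant multiple of $\int_X\wt f(x)e(x)\ud x$, where $\ud x$ is an invariant measure and $e(x)$ is the Kottwitz sign of the connected isometry group of $x$. This is the usual transfer of a central orbital integral, obtained by comparing constant terms of germ expansions as in \cite[\S3]{Kot}. Hiraga, Ichino and Ikeda \cite{HII} use such twisted orbital integrals to compute formal degrees.

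\subsection{An explicit formula}

For $h\in\CH(L)$ and $p\in P$ put $h_p(g)=h(p^{-1}g\,\iota(p))$.

\begin{thm}\label{thm:C}
Let $z\in\CZ^\fin(G)$ act by a single scalar on each tempered $L$-packet, and let $h$ be a lift of $\LafSec(z)$. For every $f'\in\CH(G)$ with lift $h'$,
\[
\int_Gz(g)f'(g^{-1})\ud g=\int_{N\bs P}\int_{N\bs P}\lim_U\ \CO\big(\nu_U*h_p*\nu_U*h'_{p'}\big)\ud p\ud p' .
\]
The limit is stationary and the double integral converges absolutely.
\end{thm}

\begin{proof}
Let $\pi$ be attached to a tempered packet $\Pi$, and let $K_1\subset L$ be a small $\iota$-stable compact open subgroup. The operator $\iota_\pi$ is an involution normalizing $\pi(L)$, so it is unitary. Let $W_0\in\pi^{K_1}$ represent evaluation at $1$. Then $\iota_\pi W_0=W_0$, and by \eqref{eq:LMGL} the operator $\pi(e_{K_1}*\nu*e_{K_1})$ is $W\mapsto(W,W_0)_1W_0$. Hence, for bi-$K_1$-invariant $h_1,h_2$ and for $U$ large in terms of $K_1$,
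\[
\tr\big(\pi(\nu_U*h_1*\nu_U*h_2)\,\iota_\pi\big)=B_\pi(h_1)B_\pi(h_2).
\]
By (T2) and (T3), the limit in the theorem is stationary and equals
\[
\int B_\pi(h_p)\,B_\pi(h'_{p'})\ud\mu^\st(\Pi).
\]

Summing over an orthonormal basis of $\pi^{K_1}$, with $h$ bi-$K_1$-invariant, we have
\[
B_\pi(h_p)=\sum_W(\pi(h)W)(p)\,\overline{(\iota_\pi W)(p)} .
\]
By the Cauchy--Schwarz inequality this is integrable over $N\bs P$, with $L^1$-norm bounded independently of $\pi$. Its integral is $\tr(\pi(h)\iota_\pi)=\Theta_\Pi(\LafSec(z))$. By \eqref{eq:defsec} and (T2), this is the scalar $\gamma(z,\Pi)$ by which $z$ acts on $\Pi$. In the same way, the integral of $B_\pi(h'_{p'})$ is $\Theta_\Pi(f')$. By Fubini's theorem, the right side of the formula equals
\[
\int\gamma(z,\Pi)\,\Theta_\Pi(f')\ud\mu^\st(\Pi)=(z*f')(1).\qedhere
\]
\end{proof}

\end{document}
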